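# Adaptive robust variable selection with weak signals and many active covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse quantile regression with $n$ observations, $p$ covariates, $s$ nonzero coefficients and possibly heavy-tailed, heteroscedastic errors. For sub-Gaussian designs with $s\log p=o(n)$, we show that $O(\log s)$ iterations of the adaptive robust Lasso return exactly the oracle estimator once the nonzero coefficients exceed a constant multiple of $\sqrt{(\log p)/n}+s/n$. The loss is not smoothed, and no irrepresentable-type condition is imposed. No selector can reduce the order of the first term, or improve the second by more than a factor $\log n$. Every linear contrast of the estimator is asymptotically normal when $s^2/n\to0$, and this growth condition cannot be relaxed. The upper bounds follow from theorems for fixed designs, whose proofs use an exact conditional independence property of the quantile regression fit.

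## 1. Introduction

Penalized quantile regression is a standard way to select variables when covariates outnumber observations and the noise is heavy-tailed. Its benchmark is the oracle estimator, the quantile regression fit on the $s$ covariates with nonzero coefficients. Two questions determine how widely this benchmark applies. How small may these coefficients be if a computable procedure is to reproduce the oracle estimator? How large may $s$ be if the result is to be asymptotically normal?

Belloni and Chernozhukov (2011) obtained the rate $\sqrt{s(\log p)/n}$ for $L_1$-penalized quantile regression. Fan, Fan and Barut (2014), henceforth FFB, added a reweighting step and proved the oracle property of the resulting adaptive robust Lasso (AR-Lasso). Their Corollary 1 uses signals of order $\sqrt{s(\log p)(\log\log n)/n}$ and restricts the correlation between signal and noise covariates. Its normality statement requires $s=o(n^{1/8})$. Fan, Xue and Zou (2014) recovered the oracle estimator with signals of order $\sqrt{s(\log p)/n}$. The recent theory of Jacobson, Ham and Sherwood (2026), which is uniform over quantile levels, needs signals above this order.

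The strongest selection results we know of smooth the loss. Tan, Wang and Zhou (2022) reached the signal level $\sqrt{(\log p)/n}$ for sub-Gaussian designs. Exact recovery of the smoothed oracle in this approach assumes

$$n\gtrsim\max\{s^{8/3}(\log p)^{-5/3},\ s^{4/3}\log p\}.\tag{1.1}$$

It also assumes that the density-weighted regression coefficients of each noise covariate on the signal covariates have bounded $L_1$-norm; see also Theorem 3.5 of Moon and Zhou (2023).

Asymptotic normality is difficult even when the support is known. For general designs, the available results need $s^3/n\to0$ up to logarithms [Welsh (1989), He and Shao (2000), Pan and Zhou (2021)]. He, Pan, Tan and Zhou (2023) reached $s^{8/3}/n\to0$ for a smoothed estimator and attributed the gain to smoothing. Weaker conditions are known for special designs, such as panels with fixed effects [Galvao, Gu and Volgushev (2020)].

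We iterate the AR-Lasso with its original loss. For sub-Gaussian designs with $s\log p=o(n)$, the results are as follows.

1. The iteration reaches the oracle estimator when the smallest signal is at least of order $\sqrt{(\log p)/n}+s/n$. The level $\sqrt{(\log p)/n}$ therefore suffices when $n\gtrsim s^2/\log p$, which is weaker than (1.1). The $L_1$ condition on the design is not needed.
2. Every selector needs signals of order $\sqrt{(\log p)/n}+s/(n\log n)$ in the worst case. A factor $\log n$ in the second term remains open.
3. Asymptotic normality holds when $s^2/n\to0$, and can fail when $s^2/n$ is bounded away from zero.

Koenker and Bassett (1978) observed that moving a response without crossing the fitted hyperplane leaves the fit unchanged. We deduce that the errors remain independent given the fit and the residual signs, and use this to obtain concentration bounds directly at the fitted point. This resembles the use of stopping sets in Poisson boundary models [Baldin and Reiß (2016), Reiß and Selk (2017)]. Gibbs, Cherian and Candès (2025) use a related link between dual variables and leave-one-out coverage. Our count of wrongly weighted coordinates follows the multi-stage analyses of Zhang (2010) and Fan, Liu, Sun and Zhang (2018). Our curvature bound uses the small-ball method of Mendelson (2015).

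Section 2 defines the estimator and Section 3 states the lower bound. Section 4 treats the oracle estimator, a single weighted step and asymptotic normality. Section 5 contains the main theorem, and Section 6 all proofs.

## 2. Iterated adaptive robust Lasso

We observe $y=X\beta^*+\varepsilon$. The $n\times p$ matrix $X$ has rows $x_i^T$ and columns $\tilde x_j$, and is fixed unless stated otherwise. The errors are independent, with distribution functions $F_i$ satisfying $F_i(0)=\tau$ for a fixed $\tau\in(0,1)$. We take $p\ge n$ and let $n\to\infty$.

Order the covariates so that $\beta^*$ has support $\mathcal M_*=\{1,\dots,s\}$, where $s\ge1$. Partition $X=(S,Q)$ and $\beta=(\beta_1^T,\beta_2^T)^T$ accordingly. The rows of $S$ are $S_i^T$, its column space is $\mathcal V$, and $\Pi$ is the orthogonal projection onto $\mathcal V$. The symbol $\circ$ denotes the componentwise product.

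Let $\rho_\tau(t)=t(\tau-1\{t\le0\})$. For weights $d\in[0,1]^p$, the weighted robust Lasso (WR-Lasso) estimator $\hat\beta(d)$ minimizes

$$L_n(\beta)=\sum_{i=1}^n\rho_\tau(y_i-x_i^T\beta)+n\lambda\sum_{j=1}^pd_j|\beta_j|.\tag{2.1}$$

Whenever a minimizer is not unique, we take the one of least Euclidean norm.

The initial estimator $\hat\beta^{(0)}$ is the robust Lasso, which minimizes (2.1) with all $d_j=1$ and with $\lambda_0$ in place of $\lambda$. For $m\ge0$, set

$$d_j^{(m)}=\min\Big\{1,\frac{(a\lambda-|\hat\beta_j^{(m)}|)_+}{(a-1)\lambda}\Big\},\qquad\hat\beta^{(m+1)}=\hat\beta(d^{(m)}).\tag{2.2}$$

These are the SCAD weights of Fan and Li (2001), with parameter $a>2$, and (2.2) is the local linear approximation of Zou and Li (2008). The estimator $\hat\beta^{(1)}$ is the AR-Lasso.

Our assumption on the errors is the one made by FFB. It places no restriction on the tails.

**Condition 1.** There are constants $c_1\in(0,1]$ and $c_2\ge1$ such that each $\varepsilon_i$ has a density $f_i$ on $[-c_1,c_1]$, and on this interval

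$$c_2^{-1}\le f_i(t)\le c_2,\qquad|F_i(t)-\tau-f_i(0)t|\le c_2t^2.$$

Write $h_i=f_i(0)$ and $H=\operatorname{diag}(h_1,\dots,h_n)$. The letters $C$ and $c$ denote positive constants that depend only on $\tau$ and on the constants in the conditions in force.

## 3. Limits of variable selection

Signals of order $\sqrt{(\log p)/n}$ do not always suffice under Condition 1. Let $\mathcal F(b)$ be the class of models in which $\tau=1/2$, Condition 1 holds with $c_1=1$ and $c_2=10$, and $\beta^*$ has at most $s$ nonzero entries, each of magnitude at least $b$.

**Theorem 1.** *Let $X$ have independent uniform $\pm1$ entries, and let $s\log p\le n$. There is an absolute constant $c>0$ such that, if*

$$0<b\le c\max\Big\{\sqrt{\frac{\log p}{n}},\ \frac{s}{n\log n}\Big\},$$

*then with probability tending to one over $X$,*

$$\inf_{\hat{\mathcal M}}\ \sup_{\mathcal F(b)}P\big(\hat{\mathcal M}\ne\operatorname{supp}(\beta^*)\mid X\big)\ge1/3.$$

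*The infimum is over all selectors.*

The first term is classical. For the second, we add to the error density an oscillation of amplitude and wavelength of order $w$, which moves the median by about $w^2$. Uncertainty about the other coefficients hides the oscillation when $w^2$ is a small multiple of $s/(n\log n)$.

## 4. Model selection oracle property

We begin with a condition on the design.

**Condition 2.** For a constant $c_0\in(0,1]$, we have $\|\tilde x_j\|_2^2\le n/c_0$ for all $j$, and the eigenvalues of $S^TS/n$ lie in $[c_0,1/c_0]$. Moreover, for some $r_n$ with $r_n^2/s\to\infty$,

$$\sum_i\min(u_i^2,|u_i|)\ge c_0\|u\|_2^2\quad\text{for all }u\in\mathcal V\text{ with }\|u\|_2\le r_n.\tag{4.1}$$

In place of (4.1), FFB assume that $\kappa_n=\max_{ij}|x_{ij}|=o(\sqrt n/s)$. Their assumption implies ours, because $\|u\|_\infty\le C\kappa_n\sqrt{s/n}\,\|u\|_2$ on $\mathcal V$.

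### 4.1. Oracle estimator

The oracle estimator $\hat\beta^o$ minimizes $\sum_i\rho_\tau(y_i-x_i^T\beta)$ subject to $\beta_2=0$. Put

$$\hat u=S(\hat\beta_1^o-\beta_1^*),\qquad\hat e=\varepsilon-\hat u,\qquad\psi_i=\tau-1\{\varepsilon_i\le0\}.$$

By optimality there is a vector $\hat\psi$ with $\hat\psi_i\in\partial\rho_\tau(\hat e_i)$ and $S^T\hat\psi=0$. We fix the one of least norm. For $v\in\mathbb R^n$, define

$$\Gamma(v)=v^T(\hat\psi-\psi+H\hat u),\qquad\mu(v)=\sup\{\|v\circ u\|_2:u\in\mathcal V,\ \|u\|_2=1\}.$$

Thus $\Gamma(v)$ is the error made in linearizing the score in direction $v$. The quantity $\mu(v)$ satisfies

$$\mu(v)\le\min\{\|v\|_\infty,\ \|v\|_2\max_i\Pi_{ii}^{1/2}\}.\tag{4.2}$$

**Theorem 2.** *Assume Condition 1, and let $S$ have rank $s$. Fix $v\in\mathbb R^n$, $R\ge\sqrt s$ and $x>0$, and put $\nu=\|v\|_2\min\{\|v\|_2,R\mu(v)\}$. Outside an event of probability at most $6e^{-x}$, the inequality $\|\hat u\|_2\le R$ implies*

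$$|\Gamma(v)|\le C\big\{\sqrt{\nu x}+R^2\mu(v)+\min(\|v\|_\infty x,\|v\|_2\sqrt x)\big\}.$$

Under Condition 2 we have $\|\hat u\|_2=O_P(\sqrt s)$ (Lemma 3), so $R$ can be taken of order $\sqrt s$. The directions relevant to selection are

$$v_j=\begin{cases}nS(S^THS)^{-1}e_j,&j\le s,\\ \tilde x_j-S(S^THS)^{-1}S^TH\tilde x_j,&j>s,\end{cases}$$

where $e_j$ is the $j$th coordinate vector. Define

$$\mu_n=\max\{1,\mu(v_1),\dots,\mu(v_p)\},\qquad\omega_n=\sqrt{\frac{\log p}{n}}+\frac{\mu_ns}{n}.$$

**Corollary 1.** *Under Conditions 1 and 2, with probability tending to one,*

$$\|\hat\beta^o-\beta^*\|_\infty\le C\omega_n\qquad\text{and}\qquad\|Q^T\hat\psi\|_\infty\le Cn\omega_n.$$

### 4.2. WR-Lasso

For $d\in[0,1]^p$, the number of wrongly weighted coordinates is

$$k(d)=\#\{j\le s:d_j>0\}+\#\{j>s:d_j<1/2\}.$$

When $k(d)>0$ we need a small-ball form of the restricted eigenvalue condition.

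**Condition 3.** Whenever $\|\theta\|_2=1$ and $\|\theta\|_1\le5\sqrt s$, we have $n^{-1}\sum_i\min(|x_i^T\theta|,1)\ge c_0$.

For such $\theta$ and $u=\delta X\theta$ with $0<\delta\le1$, this condition and the Cauchy–Schwarz inequality give

$$\sum_i\min(u_i^2,|u_i|)\ge\delta^2\sum_i\min(|x_i^T\theta|,1)^2\ge c_0^2n\delta^2.\tag{4.3}$$

**Theorem 3.** *Assume Conditions 1 and 2. There are constants $C_1,A\ge1$ such that, if $\lambda\ge C_1\omega_n$, the following statements hold with probability tending to one, simultaneously for all $d\in[0,1]^p$.*

1. *If $k(d)=0$, then $\hat\beta(d)=\hat\beta^o$.*
2. *Suppose also that Condition 3 holds and $s\log p=o(n)$. If $1\le k(d)\le s$ and $A\lambda\sqrt{k(d)}\le c_1/2$, then $\|\hat\beta(d)-\hat\beta^o\|_2\le A\lambda\sqrt{k(d)}$.*

The second bound contains no additive estimation error. This is what allows the iteration to reach $\hat\beta^o$ exactly.

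### 4.3. Asymptotic normality

For a nonzero contrast $\mathbf c\in\mathbb R^s$, let $v_{\mathbf c}=S(S^THS)^{-1}\mathbf c$ and $\mu_{\mathbf c}=\mu(v_{\mathbf c})/\|v_{\mathbf c}\|_2$.

**Theorem 4.** *Under Conditions 1 and 2,*

$$\frac{\mathbf c^T(\hat\beta_1^o-\beta_1^*)}{\|v_{\mathbf c}\|_2}=\frac{v_{\mathbf c}^T\psi}{\|v_{\mathbf c}\|_2}+O_P\big(s^{1/4}\mu_{\mathbf c}^{1/2}+s\mu_{\mathbf c}\big).\tag{4.4}$$

*If $s\mu_{\mathbf c}\to0$, the left side converges in distribution to $N(0,\tau(1-\tau))$.*

By (4.2), the condition $\max_i\Pi_{ii}^{1/2}=o(s^{-1})$ suffices for every contrast, whereas FFB require $o(s^{-7/2}/\log s)$. For sub-Gaussian designs with $s\le\sqrt n$, Lemma 5 gives $\mu_{\mathbf c}\le Cn^{-1/2}$, so $s^2=o(n)$ suffices. The theorem concerns only the columns of $S$, so it also applies to ordinary quantile regression in growing dimension.

The next result shows that $s^2=o(n)$ cannot be relaxed. Bai, Mei, Wang and Xiong (2021) found a related coverage bias when $s$ is proportional to $n$.

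**Proposition 1.** *Let $\tau=1/2$. Let the first column of $X$ consist of ones and its other entries be independent uniform signs, and put $\bar S=n^{-1}\sum_iS_i$. For every $\gamma>0$ there is a law satisfying Condition 1 with the following property. If the errors are i.i.d. from this law and independent of $X$, if $s\ge\gamma\sqrt n$, and if $s\log p=o(n)$, then*

$$\liminf_{n\to\infty}P\{\bar S^T(\hat\beta_1^o-\beta_1^*)<0\}\ge3/4.$$

No scaling of this contrast can therefore have a centered, nondegenerate normal limit.

## 5. Properties of the iterated adaptive robust Lasso

We now state the main theorem, first for fixed designs.

**Theorem 5.** *Assume Conditions 1–3 and $s\log p=o(n)$. There are constants $C_0,C_1,a_0$ with the following property. Suppose that*

$$\lambda_0=C_0\sqrt{(\log p)/n},\qquad a\ge a_0,\qquad\lambda\ge C_1\omega_n,\qquad\min_{j\le s}|\beta_j^*|\ge2a\lambda.$$

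*Then, with probability tending to one, for all $m\ge\lfloor\log_4s\rfloor+2$,*

$$\hat\beta^{(m)}=\hat\beta^o,\qquad\operatorname{sgn}(\hat\beta^{(m)})=\operatorname{sgn}(\beta^*),\qquad\|\hat\beta^{(m)}-\beta^*\|_\infty\le C\omega_n.$$

*For such $m$, we also have $\|\hat\beta^{(m)}-\beta^*\|_2=O_P(\sqrt{s/n})$, and Theorem 4 holds with $\hat\beta^{(m)}$ in place of $\hat\beta^o$.*

As in Tan, Wang and Zhou (2022), the required SCAD parameter $a_0$ depends on the constants of the model.

Our results also strengthen the two-step theory of FFB under their own assumptions. Their Condition 2 and (4.2) give $\mu_ns/n\le C\kappa_ns^{3/2}/n=o(\sqrt{s/n})$. Their Condition 4 bounds the initial $L_2$ error by $C\sqrt{s(\log p)/n}$. Let $\lambda$ be at least a large multiple of this bound, and let $\min_{j\le s}|\beta_j^*|\ge2a\lambda$ with any $a>2$. Then $k(d^{(0)})=0$, and Theorem 3(1) gives $\hat\beta^{(1)}=\hat\beta^o$ with probability tending to one. Neither their correlation condition nor our Condition 3 is used.

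For random designs the conditions take a simple form.

**Condition 4.** The pairs $(x_i,\varepsilon_i)$ are i.i.d. Almost surely, the conditional law of $\varepsilon_i$ given $x_i$ has $\tau$th quantile zero and satisfies Condition 1. For a constant $c_3>0$ and all unit vectors $\theta$,

$$E\exp\{c_3(x_1^T\theta)^2\}\le2,\qquad E(x_1^T\theta)^2\ge c_3.$$

**Corollary 2.** *Assume Condition 4 and $s\log p=o(n)$. Then Theorem 5 holds with*

$$\omega_n\quad\text{replaced by}\quad\sqrt{\frac{\log p}{n}}+\frac sn.$$

*If also $s^2=o(n)$, then for every sequence of nonzero contrasts and $m\ge\lfloor\log_4s\rfloor+2$,*

$$\frac{\mathbf c^T(\hat\beta_1^{(m)}-\beta_1^*)}{\|v_{\mathbf c}\|_2}\xrightarrow{\ \mathscr D\ }N(0,\tau(1-\tau)),$$

*and the remainder in (4.4) is $O_P\{(s/n)^{1/4}+s/\sqrt n\}$.*

The models constructed for Theorem 1 and Proposition 1 satisfy Condition 4, so those lower bounds apply to this setting.

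## 6. Proofs

We use four standard facts. Throughout, $\xi_1,\dots,\xi_n$ are independent uniform signs, independent of everything else.

**(F1)** Let $(g_i,w_i)$ be independent pairs, where $w_i$ is a vector and $g_i$ is a 1-Lipschitz function with $g_i(0)=0$. For a bounded set $\Theta$, put $Z=\sup_{\theta\in\Theta}|\sum_i\{g_i(w_i^T\theta)-Eg_i(w_i^T\theta)\}|$. For every convex increasing $\Phi$,

$$E\Phi(Z)\le E\Phi\Big(4\sup_{\theta\in\Theta}\Big|\sum_i\xi_iw_i^T\theta\Big|\Big).$$

This is symmetrization followed by Theorem 4.12 of Ledoux and Talagrand (1991).

**(F2)** Suppose in addition that $0\le g_i\le1$ and $\sum_i\operatorname{Var}g_i(w_i^T\theta)\le V$ on $\Theta$. Then $Z\le2EZ+C(\sqrt{Vx}+x)$ with probability at least $1-e^{-x}$ [Massart (2000)].

**(F3)** A convex $L$-Lipschitz function of independent variables, each confined to an interval of length one, exceeds its mean by more than $L\sqrt{2x}$ with probability at most $e^{-x}$ [Boucheron, Lugosi and Massart (2013), Theorem 6.10].

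**(F4)** Let $B$ be a $k\times q$ matrix with i.i.d. sub-Gaussian rows whose second moment matrix is $\Sigma$. Put $\epsilon=\sqrt{(q+t)/k}$. Then $\|B^TB/k-\Sigma\|\le C\max(\epsilon,\epsilon^2)$ with probability at least $1-2e^{-t}$, where $C$ depends on the sub-Gaussian norm [Vershynin (2012), Theorem 5.39 and Remark 5.40].

Write $\zeta_i=\operatorname{sgn}(\varepsilon_i)$, $\sigma_i=\operatorname{sgn}(\hat e_i)$ and $T=(\hat u,\sigma)$. Let $I_i$ be $(-\infty,\hat u_i)$, $\{\hat u_i\}$ or $(\hat u_i,\infty)$ according as $\sigma_i=-1$, $0$ or $1$. Lemma 1 states that, given $T$, the errors are independent and $\varepsilon_i$ has its original law conditioned on $I_i$. All lemmas are in Section 6.6, and their proofs use none of the theorems.

### 6.1. Proof of Theorem 1

Suppose first that $b\le c\sqrt{(\log p)/n}$. Take standard normal errors and $\beta^*$ uniform on $\{be_1,\dots,be_p\}$. The mutual information between $\beta^*$ and $y$ is at most $nb^2/2$. By Fano's inequality, the error probability is at least $1-(nb^2/2+\log2)/\log p\ge1/3$.

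It remains to treat the case in which the second term of the maximum is larger. Then $s\ge\sqrt n$.

*Step 1: the design.* Let $z$ be the first column of $X$, let $W$ consist of columns $2,\dots,s$, and let $\Pi_W$ project onto the range of $W$. Write $|\alpha|$ for the number of nonzero entries of $\alpha\in\mathbb R^n$.

By (F4), the eigenvalues of $W^TW$ lie in $[n/2,2n]$ with probability tending to one. We also use the restricted isometry property of sign matrices [Baraniuk et al. (2008), Theorem 5.2]. For an absolute $c'>0$, with probability tending to one, $\|W^T\alpha\|_2^2\ge(s-1)\|\alpha\|_2^2/2$ whenever $|\alpha|\le k_0:=c's/\log n$. Fix a design with both properties. Then

$$\|\Pi_W\alpha\|_2^2\ge s|\alpha|/(8n)\quad\text{for }\alpha\in\{0,\pm1\}^n\text{ with }|\alpha|\le k_0.\tag{6.1}$$

*Step 2: two models.* Let $w^2=c''s/(n\log n)$, where $c''=\min\{1/64,c'/(2e)\}$. Let $\varphi$ be the standard normal density, and define the densities

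$$g_\pm(t)=\varphi(t)\{1\pm w\sin(t/w)\}.$$

Integration by parts and the Riemann–Lebesgue lemma give $\int_0^\infty\varphi(t)\sin(t/w)\,dt=w\varphi(0)\{1+o(1)\}$. Hence $g_\pm$ has median $\pm\delta$, where $\delta=w^2\{1+o(1)\}$. For small $c$ and large $n$, we have $\delta\ge b$.

Draw $\theta\sim N(2\cdot\mathbf 1,(W^TW)^{-1})$ and set $y=W\theta+\eta$, where the $\eta_i$ are independent of each other and of $\theta$. Under $P_0$, $\eta_i$ has density $\varphi$, and the coefficient of $z$ is zero. Under $P_1$, $\eta_i$ has density $g_{z_i}$, so the coefficient of $z$ is $\delta$ and $\varepsilon_i=\eta_i-\delta z_i$.

For large $n$, all these error densities are 1-Lipschitz and lie between $1/10$ and $1$ on $[-1,1]$. Also, $\min_j\theta_j\ge1$ with probability tending to one. Both priors therefore give $\mathcal F(b)$ probability $1-o(1)$, and their supports of $\beta^*$ differ. It suffices to prove that the two laws of $y$ have total variation distance $o(1)$.

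*Step 3: the second moment.* The likelihood ratio of $y$ is $L=E_0[\Lambda(\eta)\mid y]$, where $\Lambda(\eta)=\prod_i\{1+z_iw\sin(\eta_i/w)\}$. Under $P_0$, let $\eta'$ be a conditionally independent copy of $\eta$ given $y$. Then $E_0L^2=E_0\Lambda(\eta)\Lambda(\eta')$. The pair $(\eta,\eta')$ is centered Gaussian, with identity marginal covariances and cross-covariance $(I+\Pi_W)^{-1}=I-\Pi_W/2$.

Expand $\Lambda(\eta)=\sum_{\alpha\in\{0,\pm1\}^n}b_\alpha\exp(\mathrm i\alpha^T\eta/w)$, where $|b_\alpha|=(w/2)^{|\alpha|}$. We have

$$\operatorname{Var}(\alpha^T\eta-\alpha'^T\eta')=\|\alpha-\alpha'\|_2^2+\alpha^T\Pi_W\alpha'\ge\tfrac12\|\alpha-\alpha'\|_2^2+\tfrac12\|\Pi_W\alpha\|_2^2.$$

With $\epsilon=\exp\{-1/(4w^2)\}$, the Gaussian characteristic function gives

$$E_0L^2\le\sum_\alpha(w/2)^{|\alpha|}\epsilon^{\|\Pi_W\alpha\|_2^2}\sum_{\alpha'}(w/2)^{|\alpha'|}\epsilon^{\|\alpha-\alpha'\|_2^2}.$$

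The inner sum equals $(1+w\epsilon)^{n-|\alpha|}(w/2+\epsilon+w\epsilon^4/2)^{|\alpha|}$. Since $n\epsilon\to0$ and $\epsilon=o(w)$, it is at most $\{1+o(1)\}w^{|\alpha|}$, uniformly in $\alpha$. By (6.1), $\epsilon^{\|\Pi_W\alpha\|_2^2}\le n^{-2|\alpha|}$ when $|\alpha|\le k_0$. There are $2^k\binom nk$ vectors with $|\alpha|=k$, so

$$E_0L^2\le\{1+o(1)\}\Big\{1+\sum_{1\le k\le k_0}n^{-k}+\sum_{k>k_0}(enw^2/k)^k\Big\}.$$

Since $enw^2/k_0\le1/2$ and $k_0\to\infty$, the right side tends to one. Hence $E_0|L-1|\to0$. ∎

### 6.2. Proofs of Theorem 2 and Corollary 1

Assume $v\ne0$ and write $\mu=\mu(v)$. Let $\breve t$ denote $t$ clipped to $[-1,1]$, and let $\breve u_i$ be the clipped value of $\hat u_i$. For $u\in\mathcal V$ with $\|u\|_2\le R$, the Cauchy–Schwarz inequality gives

$$\sum_i|v_i|u_i^2\le R^2\mu,\qquad\sum_iv_i^2\min(|u_i|,1)\le\nu.\tag{6.2}$$

We use six events, each of probability at least $1-e^{-x}$, and argue on their intersection with $\{\|\hat u\|_2\le R\}$. All $O(\cdot)$ terms have deterministic constants that are uniform in $i$.

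*Step 1: a Lipschitz process.* Let $g(t)$ be $\breve t$ or $\rho_\tau(\breve t)$, and let $w_i$ be deterministic with $|w_i|\le C|v_i|$. Put

$$W=\sup\Big\{\Big|\sum_iw_i\psi_ig(u_i)\Big|:u\in\mathcal V,\ \|u\|_2\le R\Big\}.$$

The $i$th summand is centered and is a $C$-Lipschitz function of $v_iu_i$. By (F1),

$$EW\le CR\,E\|\Pi(v\circ\xi)\|_2\le CR\|\operatorname{diag}(v)\Pi\|_F\le CR\sqrt s\,\mu.$$

By (6.2), $W$ is a convex $C\sqrt\nu$-Lipschitz function of $\psi$. Thus (F3) gives, with probability at least $1-e^{-x}$,

$$W\le C(R^2\mu+\sqrt{\nu x}).\tag{6.3}$$

*Step 2: a decomposition of the score.* Let $G_i(t)=(F_i(t)-\tau)/(1-\tau)$ for $t\ge0$, and $G_i(t)=(\tau-F_i(t))/\tau$ for $t<0$. Define

$$\phi_i(t)=\begin{cases}1-2G_i(t),&|t|\le c_1,\\-G_i(c_1\operatorname{sgn}t),&|t|>c_1.\end{cases}$$

Then $|\phi_i|\le1$. The identity $\int_0^q(1-2t)\,dt=q(1-q)$ shows that $\phi_i(\varepsilon_i)$ has mean zero on each half-line. It also shows that, for $0<u\le c_1$, its conditional mean is $1-G_i(u)$ on $(0,u)$ and $-G_i(u)$ on $(u,\infty)$. The negative half-line is analogous. Put

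$$\bar\phi_i=E[\phi_i(\varepsilon_i)\mid T],\qquad\tilde\phi_i=E[\phi_i(\varepsilon_i)\mid T,\zeta],\qquad\vartheta_i=\frac{h_i}{\tau(1-\tau)},$$

$$J_i=1\{\hat e_i=0\},\qquad N_i=1\{|\varepsilon_i|\le\zeta_i\hat u_i\},\qquad q_i=G_i(\hat u_i)1\{\zeta_i\hat u_i>0\}.$$

Given $\zeta$, the errors are independent, so Lemmas 1 and 2 also apply conditionally on $\zeta$. When $|\hat u_i|\le c_1$, we have

$$\tilde\phi_i=N_i-q_i-J_iq_i,\qquad\psi_i-\hat\psi_i=\zeta_iN_i+O(J_i),$$

$$\zeta_iq_i=h_i\hat u_i+\vartheta_i\psi_i\rho_\tau(\hat u_i)+O(\hat u_i^2).$$

The first relation follows from Lemma 1 and the second from the definitions. The third follows from Condition 1, on checking the four sign combinations of $\zeta_i$ and $\hat u_i$. Together they give

$$\hat\psi_i-\psi_i+h_i\hat u_i=-\zeta_i\tilde\phi_i-\vartheta_i\psi_i\rho_\tau(\breve u_i)+O(J_i+\hat u_i^2),\qquad\tilde\phi_i\ge-C|\breve u_i|.\tag{6.4}$$

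Both statements in (6.4) hold trivially when $|\hat u_i|>c_1$.

*Step 3: the terms $\tilde\phi_i$.* By (6.4), $\tilde\phi_i^2\le|\tilde\phi_i|\le\tilde\phi_i+C|\breve u_i|$. Apply Lemma 2 given $\zeta$, with weights $v_i^2$ and $t=1/(2\|v\|_\infty^2)$. This yields

$$\sum_iv_i^2\tilde\phi_i\le\tfrac12\sum_iv_i^2\tilde\phi_i^2+2\|v\|_\infty^2x.$$

With (6.2), we obtain $\sum_iv_i^2\tilde\phi_i^2\le C(\nu+\|v\|_\infty^2x)$. Apply Lemma 2 twice more given $\zeta$, with weights $\pm v_i\zeta_i$ and $t=\frac12\{x/(\nu+\|v\|_\infty^2x)\}^{1/2}$. Then

$$\Big|\sum_iv_i\zeta_i\tilde\phi_i\Big|\le C(\sqrt{\nu x}+\|v\|_\infty x).\tag{6.5}$$

*Step 4: the zero residuals.* For $|u|\le c_1$,

$$\int_{(-\infty,u)}\phi_i\,dF_i=-\int_{(u,\infty)}\phi_i\,dF_i=h_iu+O(u^2).$$

If $J_i=0$, Lemma 1 therefore gives $\bar\phi_i=-\vartheta_i\hat\psi_i\breve u_i+O(\hat u_i^2)$. For small $|\hat u_i|$ this follows on dividing by $F_i(\hat u_i)$ or $1-F_i(\hat u_i)$. Otherwise it is trivial, because $|\bar\phi_i|\le1$. Monotonicity of $\partial\rho_\tau$ gives $\hat\psi_i\breve u_i\le\psi_i\breve u_i$.

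If $J_i=1$, then $\bar\phi_i=\phi_i(\hat u_i)\ge1-C|\hat u_i|$. Using $1-t\ge(1-t^2)/2$, we find in both cases that

$$\bar\phi_i\ge\tfrac12J_i-\vartheta_i\psi_i\breve u_i-C\hat u_i^2,\qquad\bar\phi_i^2\le J_i+C\hat u_i^2.$$

Lemma 2 with weights $|v_i|$ and $t=1/(4\|v\|_\infty)$ gives $\sum_i|v_i|\bar\phi_i\le\frac14\sum_i|v_i|\bar\phi_i^2+4\|v\|_\infty x$. By (6.2) and (6.3), it follows that

$$\tfrac14\sum_i|v_i|J_i\le\sum_i|v_i|\vartheta_i\psi_i\breve u_i+CR^2\mu+4\|v\|_\infty x\le C(\sqrt{\nu x}+R^2\mu+\|v\|_\infty x).\tag{6.6}$$

*Step 5: conclusion.* Multiply the identity in (6.4) by $v_i$ and sum. By (6.2), (6.3), (6.5) and (6.6),

$$|\Gamma(v)|\le C(\sqrt{\nu x}+R^2\mu+\|v\|_\infty x).$$

If $\|v\|_\infty x>\|v\|_2\sqrt x$, write $v=v'+v''$, where $v''$ keeps the entries of magnitude above $\|v\|_2/\sqrt x$. Apply the preceding bound to $v'$ instead of $v$; this increases neither $\mu$ nor $\nu$. Since $\|v''\|_1\le\|v\|_2\sqrt x$,

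$$|\Gamma(v'')|\le C\sum_i|v_i''|(1+\hat u_i^2)\le C(\|v\|_2\sqrt x+R^2\mu).$$

This proves Theorem 2. ∎

*Proof of Corollary 1.* We have $S^T\hat\psi=0$, and $S^THv_j=0$ for $j>s$. Therefore

$$v_j^T\psi+\Gamma(v_j)=\begin{cases}n(\hat\beta_j^o-\beta_j^*),&j\le s,\\\tilde x_j^T\hat\psi,&j>s.\end{cases}$$

Conditions 1 and 2 give $\mu(v_j)\le\|v_j\|_2\le C\sqrt n$. By Hoeffding's inequality, $\max_j|v_j^T\psi|\le C\sqrt{n\log p}$ with probability tending to one.

Let $t_n=\min\{\sqrt{\log p},r_n\}$, which tends to infinity. By Lemma 3, $\|\hat u\|_2\le R:=C\sqrt{s+t_n}$ with probability tending to one. Theorem 2 with $x=2\log p$ and a union bound then give

$$\max_j|\Gamma(v_j)|\le C(\sqrt{n\log p}+\mu_ns+\sqrt n\,t_n)\le Cn\omega_n.\qquad∎$$

### 6.3. Proof of Theorem 3

Define

$$D(\Delta)=\sum_i\{\rho_\tau(\hat e_i-x_i^T\Delta)-\rho_\tau(\hat e_i)+\hat\psi_ix_i^T\Delta\}.\tag{6.7}$$

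Each summand is nonnegative. It equals $(\sigma_ix_i^T\Delta-|\hat e_i|)_+$ when $\sigma_i\ne0$.

For large $C_1$, Corollary 1 gives $\|Q^T\hat\psi\|_\infty\le n\lambda/4$ with probability tending to one. Write $k=k(d)$. On moving from $\hat\beta^o$ to $\hat\beta^o+\Delta$, the loss changes by $D(\Delta)-\hat\psi^TQ\Delta_2$. The penalty changes by at least $n\lambda(\|\Delta_2\|_1/2-\sqrt k\|\Delta\|_2)$. Hence

$$L_n(\hat\beta^o+\Delta)-L_n(\hat\beta^o)\ge D(\Delta)+\tfrac14n\lambda\|\Delta_2\|_1-n\lambda\sqrt k\|\Delta\|_2.\tag{6.8}$$

If $k=0$, every minimizer of $L_n$ has $\beta_2=0$, and the penalty vanishes on this subspace. The minimizers of $L_n$ are then exactly those of the oracle problem. This proves (1).

For (2), let $c_*$ be the constant of Lemma 4, and put $A=2/c_*$ and $\delta_k=A\lambda\sqrt k$. Work on the event of that lemma with $\delta=A\lambda$. Suppose that $\|\hat\beta(d)-\hat\beta^o\|_2>\delta_k$. By convexity, the left side of (6.8) is nonpositive for some $\Delta$ with $\|\Delta\|_2=\delta_k$. For this $\Delta$,

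$$\|\Delta_2\|_1\le4\sqrt k\,\delta_k,\qquad D(\Delta)\le n\lambda\sqrt k\,\delta_k=c_*n\delta_k^2/2.$$

This contradicts Lemma 4. The events used do not depend on $d$. ∎

### 6.4. Proofs of Theorem 4 and Proposition 1

Put $v=v_{\mathbf c}/\|v_{\mathbf c}\|_2$. The left side of (4.4) equals $v^T\psi+\Gamma(v)$. Since $v$ is a unit vector in $\mathcal V$,

$$\|v\|_\infty^2\le\|v\circ v\|_2\le\mu_{\mathbf c}.$$

Lemma 3 and Theorem 2, with $R$ a large multiple of $\sqrt s$ and $x$ a large constant, now give (4.4). If $s\mu_{\mathbf c}\to0$, the remainder is $o_P(1)$ and $\|v\|_\infty\to0$. Lindeberg's theorem then applies to $v^T\psi$. ∎

*Proof of Proposition 1.* Let $K=32000(2+2/\gamma)$ and $c_1=1/(4K)$. Choose a law $F$ with density at most 2 everywhere and with

$$F(t)=\tfrac12+t+Kt^2\qquad\text{for }|t|\le c_1.$$

Conditions 1 and 4 hold. By Lemmas 3 and 5, $\|\hat u\|_2^2=O_P(s)$, so only $O_P(s)$ indices have $|\hat u_i|>c_1$. By (6.10), these indices contribute $o_P(s)$ to $\|\hat u\|_2^2$. Therefore

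$$\sum_i\{F(\hat u_i)-\tfrac12\}=\sum_i\hat u_i+K\|\hat u\|_2^2+o_P(s).\tag{6.9}$$

We first bound the left side, working conditionally on $X$. Let $Y=E[\sum_i\{1-2F(\varepsilon_i)\}\mid T]$, so that $EY^2\le n/3$. By Lemma 1, the $i$th term of $Y$ equals $\frac12-\hat\psi_i-F(\hat u_i)$ when $\hat e_i\ne0$. It differs from this by at most one when $\hat e_i=0$.

Almost surely at most $s$ residuals vanish, because the errors have a density. The intercept gives $\sum_i\hat\psi_i=0$. The left side of (6.9) is thus at most $|Y|+s$. With probability at least $11/12$, this is at most $2\sqrt n+s\le(2/\gamma+1)s$.

Next we bound $\|\hat u\|_2$ from below. We have

$$\sum_i\{\rho_\tau(\varepsilon_i-u_i)-\rho_\tau(\varepsilon_i)\}=-\psi^Tu+\sum_i(\zeta_iu_i-|\varepsilon_i|)_+.$$

Take $u=\Pi\psi/40$. Given $\zeta$, each $|\varepsilon_i|$ has density at most 4, so the last sum has conditional mean at most $2\|u\|_2^2$. By Markov's inequality, with probability at least $9/10$ the whole expression is at most $-\|\Pi\psi\|_2^2/80$. Its minimum over $\mathcal V$ is attained at $\hat u$ and is at least $-\|\Pi\psi\|_2\|\hat u\|_2$. On this event, $\|\hat u\|_2\ge\|\Pi\psi\|_2/80$.

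The variable $\|\Pi\psi\|_2^2$ has mean $s/4$ and variance at most $s/8$. Hence $\|\hat u\|_2^2\ge s/32000$ with probability at least $9/10-o(1)$. Substituting both bounds in (6.9) gives

$$n\bar S^T(\hat\beta_1^o-\beta_1^*)=\sum_i\hat u_i\le-s+o_P(s)$$

on an event of probability at least $4/5-o(1)$. ∎

### 6.5. Proofs of Theorem 5 and Corollary 2

Work on the events of Corollary 1, Theorem 3 and Lemma 3(b). For large $C_1$, we have $\|\hat\beta^o-\beta^*\|_\infty\le\lambda$. Thus $\hat\beta^o$ has the correct signs, and $\min_{j\le s}|\hat\beta_j^o|\ge3a\lambda/2$.

Put $k_m=k(d^{(m)})$. A wrongly weighted signal coordinate has $|\hat\beta_j^{(m)}|<a\lambda$. A wrongly weighted noise coordinate has $|\hat\beta_j^{(m)}|>a\lambda/2$. Hence, for both $b=\beta^*$ and $b=\hat\beta^o$,

$$k_m\le4\|\hat\beta^{(m)}-b\|_2^2/(a\lambda)^2.$$

Take $b=\beta^*$ and use Lemma 3(b). For large $a_0$ this gives $k_0\le s$, and also $A\lambda\sqrt{k_0}\le C\sqrt{s(\log p)/n}\le c_1/2$ for large $n$.

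Now take $b=\hat\beta^o$ and $a_0\ge4A$. Theorem 3 gives, by induction,

$$k_{m+1}\le4A^2k_m/a^2\le k_m/4.$$

So $k_m=0$ whenever $4^m>s$, and then $\hat\beta^{(m+1)}=\hat\beta^o$. The other assertions follow from Corollary 1, Lemma 3(a) and Theorem 4. ∎

*Proof of Corollary 2.* Condition on a design in the event of Lemma 5. Since $s\log p\le n$,

$$\frac{\mu_ns}{n}\le\frac{Cs}{n}\Big(1+\sqrt{\frac{s\log p}{n}}+\frac{\log p}{\sqrt n}\Big)\le C\Big(\frac sn+\frac1{\sqrt n}\Big).$$

If $s^2=o(n)$, the same lemma gives $\mu_{\mathbf c}\le Cn^{-1/2}$. Theorems 4 and 5 apply along every sequence of such designs, so their conclusions also hold unconditionally. ∎

### 6.6. Lemmas

The first two lemmas require only that the errors be independent and that $S$ have rank $s$.

**Lemma 1.** *Given $T$, the errors are independent. The conditional law of $\varepsilon_i$ is its original law conditioned on $I_i$ if $\sigma_i\ne0$, and the point mass at $\hat u_i$ if $\sigma_i=0$.*

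*Proof.* We first show that $T(\varepsilon')=T(\varepsilon)$ for every $\varepsilon'\in\prod_iI_i$. At $\hat\beta_1^o$, the two error vectors give the same residual signs, and they agree wherever the residual is zero. The two oracle objectives therefore differ by a constant near $\hat\beta_1^o$. By convexity, $\hat\beta_1^o$ minimizes both, and the two convex sets of minimizers coincide near it. A local minimizer of the norm on a convex set is a global one. So $\hat\beta_1^o$ is also the least-norm solution for $\varepsilon'$, which proves the claim.

Fix $i$ and the other errors $\varepsilon_{-i}$, and regard $T$ as a function of $t=\varepsilon_i$. If $\sigma_i(t)=1$, the claim shows that $T$ is constant on $(\hat u_i(t),\infty)$. Any two such half-lines intersect. Hence $\{t:\sigma_i(t)=1\}$ is empty or a single half-line, on which $T$ is constant and which equals $I_i$. The same holds for $\sigma_i=-1$. At every remaining point, $t=\hat u_i(t)$.

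For a bounded measurable $g$, let $\bar g_i(T)$ be its mean under the law in the statement. Null half-lines occur with probability zero and can be ignored. Integrating in $t$ over the three sets just described gives, for every bounded measurable $\Psi$,

$$E[g(\varepsilon_i)\Psi(T,\varepsilon_{-i})]=E[\bar g_i(T)\Psi(T,\varepsilon_{-i})].$$

Applying this identity successively for $i=1,\dots,n$ gives

$$E\Big[\Psi(T)\prod_ig_i(\varepsilon_i)\Big]=E\Big[\Psi(T)\prod_i\bar g_i(T)\Big],$$

which is the assertion. ∎

**Lemma 2.** *Let $|\phi_i|\le1$, $E\phi_i(\varepsilon_i)=0$ and $\bar\phi_i=E[\phi_i(\varepsilon_i)\mid T]$. For deterministic weights $w$, $0<t\le1/(2\|w\|_\infty)$ and $x>0$,*

$$P\Big(\sum_iw_i\bar\phi_i>t\sum_iw_i^2\bar\phi_i^2+x/t\Big)\le e^{-x}.$$

*Proof.* By Lemma 1 and then by independence,

$$E\prod_i(1+tw_i\bar\phi_i)=E\prod_i\{1+tw_i\phi_i(\varepsilon_i)\}=1.$$

Now use $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, and Markov's inequality. ∎

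The rates in the next lemma are of a familiar kind [Belloni and Chernozhukov (2011), FFB]. We prove them under the present conditions.

**Lemma 3.** *Assume Conditions 1 and 2.*

*(a) For a constant $C$ and all $t>0$ with $C\sqrt{s+t}\le r_n$, we have $P(\|\hat u\|_2>C\sqrt{s+t})\le e^{-t}$.*

*(b) Assume also Condition 3 and $s\log p=o(n)$. Let $\lambda_0=C_0\sqrt{(\log p)/n}$, with $C_0$ a large constant. Then $\|\hat\beta^{(0)}-\beta^*\|_2\le C\sqrt{s(\log p)/n}$ with probability tending to one.*

*Proof.* Put $\ell(u)=\sum_i\{\rho_\tau(\varepsilon_i-u_i)-\rho_\tau(\varepsilon_i)\}$. By Condition 1,

$$E\ell(u)=\sum_i\int_0^{u_i}\{F_i(z)-\tau\}\,dz\ge c\sum_i\min(u_i^2,|u_i|).$$

(a) For a standard Gaussian vector $g$,

$$E\exp(\|\Pi\xi\|_2^2/4)=E\exp(g^T\Pi\xi/\sqrt2)\le E\exp(\|\Pi g\|_2^2/4)=2^{s/2}.$$

Apply (F1) with $\Phi(z)=\exp\{z^2/(64R^2)\}$. With probability at least $1-e^{-t}$, we have $|\ell-E\ell|\le8R\sqrt{s+t}$ on the sphere of radius $R$ in $\mathcal V$. For $R\le r_n$, (4.1) gives $E\ell\ge cR^2$ on this sphere. So $\ell>0$ there when $R=C\sqrt{s+t}$ with $C$ large. Since $\ell$ is convex and $\ell(\hat u)\le\ell(0)=0$, we conclude that $\|\hat u\|_2<R$.

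(b) By Hoeffding's inequality, $\|X^T\psi\|_\infty\le n\lambda_0/2$ with probability tending to one. Suppose that the robust Lasso objective at $\beta^*+\Delta$ is at most its value at $\beta^*$. Since $\ell(u)\ge-\psi^Tu$, we get $\|\Delta_2\|_1\le3\|\Delta_1\|_1$. Hence

$$\|\Delta\|_1\le4\sqrt s\|\Delta\|_2,\qquad\ell(X\Delta)\le n\lambda_0\sqrt s\|\Delta\|_2.$$

Let $\delta=K\sqrt{s(\log p)/n}$ for a constant $K$. The Gaussian computation in (a), applied to each column, gives $E\exp\{c_0\|X^T\xi\|_\infty^2/(4n)\}\le\sqrt2\,p$. By (F1) and (4.3), with probability tending to one,

$$\ell(X\Delta)\ge cn\delta^2-C\delta\sqrt{ns\log p}\quad\text{whenever }\|\Delta\|_2=\delta\text{ and }\|\Delta\|_1\le4\sqrt s\,\delta.$$

For large $K$ this exceeds $n\lambda_0\sqrt s\,\delta$. Convexity then gives $\|\hat\beta^{(0)}-\beta^*\|_2<\delta$. ∎

**Lemma 4.** *Assume Conditions 1–3 and $s\log p=o(n)$. There are constants $c_*\in(0,1]$ and $C_*$ with the following property. Let $\delta\ge C_*\{\sqrt{(\log p)/n}+s/n\}$ be deterministic, and put*

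$$\delta_k=\delta\sqrt k,\qquad\Theta_k=\{\theta:\|\theta\|_2=1,\ \|\theta_2\|_1\le4\sqrt k\}.$$

*With probability tending to one, the function (6.7) satisfies $D(\delta_k\theta)\ge c_*n\delta_k^2$ for all $k\in\{1,\dots,s\}$ with $\delta_k\le c_1/2$ and all $\theta\in\Theta_k$.*

*Proof.* Let $\gamma=c_0\min(\tau,1-\tau)/4$ and $g_0(t)=\min(t_+,1)$. Every $\theta\in\Theta_s$ has $\|\theta\|_1\le5\sqrt s$, so Condition 3 gives $\sum_iEg_0(\zeta_ix_i^T\theta)\ge4\gamma n$. By (F1), the sum $\sum_ig_0(\zeta_ix_i^T\theta)$ differs from its mean by $O_P(\sqrt{ns\log p})=o_P(n)$, uniformly on $\Theta_s$.

Let $\mathcal I=\{i:\sigma_i\ne0,\ |\hat u_i|\le c_1/2\}$ and $\epsilon=(s/n)^{1/4}$. For large $n$, every index with $|\hat u_i|\le\epsilon<|\varepsilon_i|$ belongs to $\mathcal I$ and has $\sigma_i=\zeta_i$. By Lemma 3(a) and Condition 1, the number of other indices is $O_P(s/\epsilon^2+n\epsilon)=o_P(n)$. So the event

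$$\mathcal E=\Big\{\inf_{\theta\in\Theta_s}\sum_{i\in\mathcal I}g_0(\sigma_ix_i^T\theta)\ge3\gamma n\Big\}$$

has probability tending to one. It is determined by $T$.

Condition on a value of $T$ in $\mathcal E$, and fix $k$. By Lemma 1, the variables $\chi_i=1\{i\in\mathcal I,\ |\hat e_i|\le\gamma\delta_k\}$ are independent. For $i\in\mathcal I$, the original law gives $I_i$ mass at least $c_1/(2c_2)$, so

$$\gamma\delta_k/c_2\le E[\chi_i\mid T]\le C\delta_k.$$

Put $g(t)=\min\{(t-\gamma)_+,1\}$, and note that $g\ge g_0-\gamma$. The formula following (6.7) gives

$$D(\delta_k\theta)\ge\delta_k\sum_ig(\chi_i\sigma_ix_i^T\theta).$$

The sum on the right has conditional mean at least $2c_*n\delta_k$, where $c_*=\gamma^2/c_2$. Its conditional variance is at most $Cn\delta_k$. Let $Z_k$ be its largest absolute deviation from that mean over $\Theta_k$. By (F1), with expectations conditional on $T$,

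$$EZ_k\le4E\Big\|\sum_i\xi_i\chi_iS_i\Big\|_2+16\sqrt k\,E\max_{j>s}\Big|\sum_i\xi_i\chi_ix_{ij}\Big|\le C\big(\sqrt{ns\delta_k}+\sqrt{nk\log p}\big).$$

By (F2), with conditional probability at least $1-p^{-2}$,

$$\frac{Z_k}{n\delta_k}\le C\Big\{\sqrt{\frac{s+\log p}{n\delta}}+\frac1\delta\sqrt{\frac{\log p}n}+\frac{\log p}{n\delta}\Big\}.$$

The right side is at most $c_*$ when $C_*$ is large. A union bound over $k\le s$ completes the proof. ∎

**Lemma 5.** *Assume Condition 4 and $s\log p=o(n)$. With probability tending to one, $X$ satisfies Conditions 2 and 3 with a fixed $c_0$ and $r_n\asymp\sqrt n$, and*

$$\mu_n\le C\Big\{1+\sqrt{\frac{(s+\log p)\log p}{n}}\Big\},\qquad\sup_{\mathbf c\ne0}\mu_{\mathbf c}\le C\Big(\frac1{\sqrt n}+\frac sn\Big).$$

*On the same event, for every $k\ge1$, every set $\mathcal J$ of $k$ rows, every $j$, and every $\theta$ supported on $\mathcal M_*\cup\{j\}$,*

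$$\sum_{i\in\mathcal J}(x_i^T\theta)^2\le C\{k\log(en/k)+q\}\|\theta\|_2^2,\tag{6.10}$$

*where $q=s+\log p$. If $\theta$ is supported on $\mathcal M_*$, one may take $q=s+\log n$.*

*Proof.* The eigenvalue and column bounds follow from (F4). So does (6.10), on taking $t=k\log(en/k)+3\log p$ and a union bound over $k$, $\mathcal J$ and $j$. For $\theta$ supported on $\mathcal M_*$, no union over $j$ is needed, and $\log n$ replaces $\log p$.

The Paley–Zygmund inequality gives $E\min(|x_1^T\theta|,1)\ge c$ for unit vectors $\theta$. By (F1), the sum in Condition 3 differs from its mean by $O_P(\sqrt{ns\log p})=o_P(n)$, uniformly in $\theta$. This proves Condition 3. After decreasing $c_0$, (4.3) gives (4.1) with $r_n\asymp\sqrt n$.

To bound $\mu$, consider $u=X\theta$ with $\theta$ as in (6.10) and $\|\theta\|_2\le C$. Let $k_*$ be the largest $k\in\{0,\dots,n\}$ with $k\log(en/k)\le q$. Write $u=u'+u''$, where $u'$ keeps the $k_*$ entries of largest magnitude. By (6.10), for $k>k_*$ the $k$th largest $u_i^2$ is at most $C\log(en/k)$. Consequently,

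$$\|u'\|_2\le C\sqrt q,\qquad\|u''\|_\infty\le C\sqrt{\log n},\qquad\|u''\|_4\le Cn^{1/4}.$$

For two such vectors $u$ and $v$,

$$\begin{aligned}\|v\circ u\|_2&\le\|v\|_\infty\|u'\|_2+\|v'\|_2\|u''\|_\infty+\|v''\|_4\|u''\|_4\\&\le C\{\sqrt q\,(\|v\|_\infty+\sqrt{\log n})+\sqrt n\}.\end{aligned}\tag{6.11}$$

First take $u,v\in\mathcal V$ of norm $\sqrt n$, with $q=s+\log n$. By (6.10) with $k=1$, we have $\|v\|_\infty\le C\sqrt q$. Dividing (6.11) by $n$ gives the bound on $\mu_{\mathbf c}$.

Next, each $v_j$ equals $X\theta^j$, where $\theta^j$ is supported on $\mathcal M_*\cup\{j\}$ and $\|\theta^j\|_2\le C$. Let $M_{-i}=\sum_{l\ne i}h_lS_lS_l^T$. Let $\theta^{j,-i}$ be given by the same formula as $\theta^j$ with row $i$ deleted, and set it to zero if $M_{-i}$ is singular. By (6.10), $\max_i\|S_i\|_2^2=o(n)$. Hence $M_{-i}$ has smallest eigenvalue at least $cn$, and $\|\theta^{j,-i}\|_2\le C$. The Sherman–Morrison formula gives

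$$(v_j)_i=\frac{x_i^T\theta^{j,-i}}{1+h_iS_i^TM_{-i}^{-1}S_i}.$$

The vector $\theta^{j,-i}$ is independent of $x_i$. By the sub-Gaussian tail bound, with probability tending to one, $|x_i^T\theta^{j,-i}|\le C\|\theta^{j,-i}\|_2\sqrt{\log p}$ for all $i$ and $j$. Thus $\max_j\|v_j\|_\infty\le C\sqrt{\log p}$. Substituting this in (6.11) with $q=s+\log p$, and dividing by $\sqrt n$, gives the bound on $\mu_n$. ∎
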